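# A short proof that Moy–Prasad representations are independent of the residue characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a large class of reductive groups over local fields, including wildly ramified ones, Fintzen proved that each Moy–Prasad representation is a fibre of a representation over $\overline{\mathbb Z}[1/N]$ whose other fibres are Moy–Prasad representations in other residue characteristics. We give a short proof of the full theorem. The model is an eigenlattice in a Chevalley Lie algebra, and one polynomial identity handles all residue characteristics, including $2$.

## 1. Introduction

### 1.1. The theorem

Let $K$ be the maximal unramified extension of a nonarchimedean local field. Let $v$ be its valuation, with $v(K^\times)=\mathbb Z$, let $\mathcal O$ be its ring of integers, and let $k$ be its residue field, of characteristic $p$. Let $I=\operatorname{Gal}(K^s/K)$, with wild inertia subgroup $P$.

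For $s\in\mathbb Q$ and $\sigma\in I$, let $\chi_s(\sigma)\in k^\times$ be the residue of $\sigma(z)/z$, where $z\in\overline K$ is any element of valuation $s$. These characters identify $I/P$ with $\operatorname{Hom}(\mathbb Q/\mathbb Z,k^\times)$. Put $R=\overline{\mathbb Z}$ and $e(s)=e^{2\pi i s}\in R$. A ring homomorphism $h:R\to k$ determines a coset $\tau P$ by
$$\chi_s(\tau)=h(e(s))\qquad(s\in\mathbb Q).$$
This coset is a topological generator of $I/P$. Every topological generator arises from some $h$, because the cyclotomic polynomials are irreducible.

Let $G$ be a connected reductive $K$-group; it is quasi-split. Let $x$ be a rational point of its reduced building, lying in the apartment of a maximal split torus $S$. Choose an $I$-stable pinning with torus $Z_G(S)$. It gives a based root datum $\Psi=(X,\Phi,Y,\Phi^\vee,\Delta)$ with an action of $I$, and an origin $x_0$ of the apartment. Put
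$$y=x-x_0-\tfrac14\sum_a v(\lambda_a)\,a^\vee\ \in\ Y^I\otimes\mathbb Q. \tag{1}$$
Here $a$ runs over the positive multipliable relative roots, and $\lambda_a$ is the Bruhat–Tits constant recalled in §2. The reductive quotient $\mathbf G_x$ of the parahoric group at $x$ acts on the Moy–Prasad quotients $\mathbf V_{x,r}=\mathfrak g_{x,r}/\mathfrak g_{x,r+}$.

**Definition.** Let $\gamma$ be an automorphism of $\Psi$ of finite order. Let $\Gamma=\langle\gamma\rangle$, with Sylow $p$-subgroup $\Gamma_p$. We say that $G$ has *type $\gamma$ with respect to $h$* if:

- **(G1)** $\gamma\alpha\in\tau P\alpha$ for all $\alpha\in\Phi$;
- **(G2)** $X$ has a basis $\mathcal B$ that is permuted by $P$ and by $\Gamma_p$, with the same orbits, and $\gamma b\in\tau Pb$ for all $b\in\mathcal B$.

These are among the conditions that define Fintzen's *good* groups [F, Definition 3.1.1], when $h$ is chosen so that $\tau$ lifts the generator called $u$ there. That definition also provides an integer $N$ prime to $p$ such that $\gamma^N$ generates $\Gamma_p$. Tamely ramified groups, simply connected groups and adjoint groups are all good.

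For a good group and a prime $q\nmid N$, Fintzen defines a companion group as follows [F, §§3.2–3.3]. For a sufficiently divisible integer $M$, let $K_q=\mathbb Q_q^{\rm ur}(\mu_M)$, with uniformizer $\varpi_q$. Let $F_q=K_q(\varpi_q^{1/M})$, and let $\gamma_q$ generate $\operatorname{Gal}(F_q/K_q)$. Then $G_q$ is the quasi-split $K_q$-group with based root datum $\Psi$, split by $F_q$, for which $\gamma_q$ acts as $\gamma$. The companion point is $x_q=x_{0,q}+y$.

As in [F, §3.4.2], the fibre at $q$ is taken along a map $h_q:R\to\overline{\mathbb F}_q$ whose coset $\tau_qP_q$ contains a lift of $\gamma_q$. One may equally prescribe $h_q$ and choose $\gamma_q$ to match. In particular one may take $h_p=h$.

**Theorem A** (Fintzen [F, Theorem 3.4.1]). *Let $G$ be good, $x$ rational and $r\in\mathbb R$. There is a split reductive group scheme $\mathscr H$ over $\overline{\mathbb Z}[1/N]$, acting on a free module $\mathscr V$, such that*
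$$(\mathscr H,\mathscr V)\otimes_h k\cong(\mathbf G_x,\mathbf V_{x,r}),\qquad (\mathscr H,\mathscr V)\otimes_{h_q}\overline{\mathbb F}_q\cong(\mathbf G_{x_q},\mathbf V_{x_q,r})\quad\text{for all primes } q\nmid N.$$

An isomorphism of pairs means an isomorphism of algebraic groups together with a compatible linear isomorphism. We deduce Theorem A from a statement that treats $G$ and all the $G_q$ at once.

**Theorem B.** *Fix $\Psi$, $\gamma$ and $y\in Y^\Gamma\otimes\mathbb Q$. There are a split reductive group scheme $\mathscr H$ over $R$ and representations $\mathscr V_r$ $(r\in\mathbb R)$ on finite free $R$-modules with the following property. For every $K$ and $h$, every $G$ of type $\gamma$ with respect to $h$, and $x$ related to $y$ by (1),*
$$(\mathscr H,\mathscr V_r)\otimes_h k\cong(\mathbf G_x,\mathbf V_{x,r}).$$

### 1.2. Earlier work and what is new

Reeder and Yu [RY, Theorem 4.1] identified $(\mathbf G_x,\mathbf V_{x,r})$ with a Vinberg representation for tame groups and large $p$. Fintzen and Romano [FR, §3] gave a model over $\mathcal O$ for split absolutely simple groups. Lourenço [L] constructed parahoric group schemes over $\mathbb Z[t]$. At wild primes these model pseudo-reductive groups, rather than the groups considered here.

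The only proof of Theorem A that I know is Fintzen's [F, §§2.5, 2.6, 3.3, 3.4]. It constructs a Chevalley system on $\mathbf G_x$ and compares its signs across characteristics. It then maps $\mathscr H$ to a Chevalley group by generators and relations. For odd unitary groups with $p=2$, the embedding of $\mathbf V_{x,r}$ used there need not be equivariant, so a second lattice and further calculations are required.

The contribution of this paper is a proof that needs none of these steps. It rests on three points.

1. The group $\mathscr H$ and its action are defined in characteristic $0$, by taking fixed points. No relations have to be checked.
2. We treat $d=1/\lambda_a$ as a variable. In a suitable basis, root elements act by integer polynomials in $d$ (Lemma 1). The model uses $d=2$, and $d\equiv2$ in every residue characteristic.
3. Equivariance is checked on the torus and on one element for each simple root. No signs have to be compared.

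Several ingredients are borrowed. Moving $x$ to the origin by a torus element is the method of [RY] and [F]. Twisted orbit sums, and tame descent for the torus, appear in [F]. Modifying pinnings by factors of $2$ in type $\mathsf A_{2l}$ is an idea of Tits; see [L]. No result of [F] is used. In §7 we also recover Fintzen's Vinberg–Levy description for tame groups.

## 2. Standard facts

### Pinned groups

Let $\mathscr G$ be the pinned Chevalley group over $\mathbb Z$ with based root datum $\Psi$ and maximal torus $\mathscr T$. Its Lie algebra is
$$\mathfrak L=Y\oplus\bigoplus_{\alpha\in\Phi}\mathbb ZX_\alpha,\qquad[X_\alpha,X_{-\alpha}]=\alpha^\vee.$$
We write its root groups as $z\mapsto\exp(zX_\alpha)$. They act on $\mathfrak L$ by $\sum_i z^i(\operatorname{ad}X_\alpha)^i/i!$, and these divided powers preserve $\mathfrak L$. Automorphisms of $\Psi$ act on $\mathscr G$ preserving the pinning, and they permute the vectors $\pm X_\alpha$.

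Let $\Xi$ be a finite group of automorphisms of $\Psi$. The *relative roots* are the restrictions $a$ of roots $\alpha$ to $Y^\Xi$. We call $a$ and $\alpha$ *multipliable* if $2a$ is a relative root, and *divisible* if $a/2$ is one.

An irreducible component of $\Phi$ is *flipped* if it has type $\mathsf A_{2l}$ and its stabilizer in $\Xi$ acts nontrivially on it. Write its roots as $\epsilon_i-\epsilon_j$ with $-l\le i,j\le l$, positive for $i>j$. The nontrivial diagram automorphism, or *flip*, sends $\alpha=\epsilon_i-\epsilon_j$ to $\alpha'=\epsilon_{-j}-\epsilon_{-i}$. We use the following facts; see [BT, §4.1].

**(F1)** Each relative root $a$ is nonzero, and the set $\Phi_a$ of roots restricting to $a$ is one $\Xi$-orbit. Multipliable and divisible roots occur only in flipped components. There the multipliable roots are those with $ij=0$, and the divisible roots are those with $\alpha'=\alpha$. The relative coroot $a^\vee$ is $\sum_{\alpha\in\Phi_a}\alpha^\vee$, doubled if $a$ is multipliable.

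**(F2)** An automorphism of $\Psi$ that fixes $\alpha$ also fixes $X_\alpha$, unless the component of $\alpha$ has type $\mathsf A_{2l}$ and the automorphism acts on it by the flip. In that case it negates $X_\alpha$.

Put $n_a=|\Phi_a|$, $\mathfrak L_a=\bigoplus_{\alpha\in\Phi_a}\mathbb ZX_\alpha$ and $\mathfrak L_0=Y$.

Suppose that $G$ has type $\gamma$, and let $A$ be a ring. Evaluating elements of $Y\otimes A=\operatorname{Hom}(X,A)$ on $\mathcal B$, we see from (G2) that
$$(Y\otimes A)^P=(Y\otimes A)^{\Gamma_p},\quad\text{and $\gamma$ and $\tau$ agree on this module.} \tag{2}$$
In particular $Y^I=Y^\Gamma$. So the relative roots, the sets $\Phi_a$ and the flipped components are the same for $I$ and for $\Gamma$.

### Bruhat–Tits theory

The pinning identifies $G(K)$ with $\mathscr G(K^s)^I$. It identifies $\mathfrak g=\operatorname{Lie}(G)(K)$ with $\bigoplus_a\mathfrak g_a$, where $\mathfrak g_a=(\mathfrak L_a\otimes K^s)^I$ and $a=0$ is included. For $Z\in\mathfrak L\otimes\overline K$, let $v(Z)$ be the least valuation of its coordinates.

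For a flipped component $C$, let $L_C$ and $L_C^+$ be the fixed fields of its pointwise and setwise stabilizers in $I$. The extension $L_C/L_C^+$ is quadratic. Let $\lambda_C\in L_C$ have maximal valuation among the elements of trace $1$. If $p\ne2$, we take $\lambda_C=\frac12$.

If $a$ is multipliable, let $\lambda_a=\lambda_C$ for a component $C$ meeting $\Phi_a$, and put $\nu_a=\frac12v(\lambda_a)$. For all other $a$, including $0$, put $\nu_a=0$.

**(BT1)** [BT, §§4.1–4.2] If $a$ is not multipliable, the root group $U_a(K)$ consists of the $I$-invariant products $\prod_{\alpha\in\Phi_a}\exp(z_\alpha X_\alpha)$. Its valuation at $x_0$ is $\varphi_a=v(z_\alpha)$. If $a$ is multipliable, $U_a(K)$ consists of the $I$-invariant products
$$\prod_C\exp(z_\alpha X_\alpha)\exp(z_{\alpha'}X_{\alpha'})\exp(w_CX_{\alpha+\alpha'}),$$
and $\varphi_a=\frac12v(w_C)$. Here $C$ runs over the components meeting $\Phi_a$, and $C\cap\Phi_a=\{\alpha,\alpha'\}$.

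**(BT2)** In these coordinates, the definition of the Moy–Prasad lattices ([MP], [F, §2.4]) reads
$$\mathfrak g_{x,r}=\bigoplus_a\{Z\in\mathfrak g_a:\ v(Z)+\nu_a+a(x-x_0)\ge r\}.$$
The term $\nu_a$ appears because, on the integral model of $\{\varphi_a\ge c\}$, the coordinate $z_\alpha$ ranges over $\{v(z_\alpha)+\nu_a\ge c\}$ [BT, §4.3].

**(BT3)** [T, 3.5.1], [BT, §4.6] The reduction of $S$ is a maximal torus of $\mathbf G_x$, with cocharacter lattice $Y^I$. The roots of $\mathbf G_x$ are the gradients $a$ of the affine roots vanishing at $x$, that is, the nonzero weights of $\mathbf V_{x,0}$. The coroots are the $a^\vee$. The root group of $a$ is the image of $\{g\in U_a(K):\varphi_a(g)+a(x-x_0)\ge0\}$.

## 3. A polynomial formula for root elements

Let $\omega\in Y^\Gamma$ be the sum of the coroots of the positive multipliable roots in $\Phi$. It pairs to zero with the unflipped components. On a flipped component,
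$$\langle\epsilon_i-\epsilon_j,\omega\rangle=\operatorname{sgn}i-\operatorname{sgn}j.$$
So $\langle\alpha,\omega\rangle$ is odd exactly when $\alpha$ is multipliable. For $\beta\in X$ put
$$m(\beta)=\lceil\langle\beta,\omega\rangle/2\rceil.$$
The function $m$ is subadditive, vanishes at $0$, and is constant on each $\Phi_a$. It equals $\pm1$ on divisible roots. If $\alpha$ is not multipliable, then $m(\alpha)+m(-\alpha)=0$. If $\alpha$ is multipliable, then
$$m(\alpha)+m(-\alpha)=1,\qquad m(\alpha)+m(\alpha')-m(\alpha+\alpha')=1. \tag{3}$$

Let $A$ be a ring, and let $d=(d_C)$ be a family of units of $A$ indexed by the flipped components. Let $D_d$ be the linear automorphism of $\mathfrak L\otimes A$ that multiplies $X_\alpha$ by $d_C^{m(\alpha)}$ for $\alpha\in C$, and fixes $Y$ and the remaining $X_\alpha$. We write $d=2$ when every $d_C$ equals $2$.

For a relative root $a$ and $Z=\sum_\alpha Z_\alpha\in\mathfrak L_a\otimes A$, define
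$$\operatorname{Exp}_d(Z)=\begin{cases}\prod_{\alpha\in\Phi_a}\exp(Z_\alpha)&\text{if $a$ is not multipliable},\\[3pt] \prod_C\exp(Z_\alpha)\exp(Z_{\alpha'})\exp\big(-d_C^{-1}[Z_\alpha,Z_{\alpha'}]\big)&\text{if $a$ is multipliable}.\end{cases}$$
The second line uses a chosen ordering $(\alpha,\alpha')$ of each pair $C\cap\Phi_a$. The factors indexed by different $\alpha$ in the first line, or by different $C$ in the second, commute.

The map $\operatorname{Exp}_d$ commutes with conjugation by $\mathscr T(A)$. Since the root groups of $\alpha,\alpha',\alpha+\alpha'$ form a Heisenberg group, it has two further properties.

- **(E1)** The factor at $C$ is unchanged if we interchange $\alpha,\alpha'$ and replace $d_C^{-1}$ by $1-d_C^{-1}$.
- **(E2)** In characteristic $0$, $\operatorname{Exp}_2$ is the usual exponential, for any choice of orderings.

**Lemma 1.** *There is a matrix $Q_a(Z,d)$ of integer polynomials in the coordinates of $Z$ and the $d_C$, independent of $A$, such that*
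$$D_d^{-1}\operatorname{Ad}\big(\operatorname{Exp}_d(D_dZ)\big)D_d=Q_a(Z,d).$$

The point is that no negative powers of $d_C$ occur.

*Proof.* Write $Z=\sum z_\alpha X_\alpha$. For a multipliable $\alpha\in C$, (3) gives
$$d_C^{-1}[D_dX_\alpha,D_dX_{\alpha'}]=\pm D_dX_{\alpha+\alpha'}.$$
So $\operatorname{Exp}_d(D_dZ)$ is a product of elements $\exp(zD_dX_\beta)$, where $z$ is some $z_\alpha$ or $\pm z_\alpha z_{\alpha'}$. It suffices to treat one such element. There is nothing to prove unless $\beta$ lies in a flipped component $C$. In that case, on the weight space of $\eta\in\Phi\cup\{0\}$,
$$D_d^{-1}\operatorname{Ad}\big(\exp(zD_dX_\beta)\big)D_d=\sum_{i\ge0}z^i\,d_C^{\,im(\beta)+m(\eta)-m(\eta+i\beta)}\,\frac{(\operatorname{ad}X_\beta)^i}{i!}.$$
The exponents are nonnegative because $m$ is subadditive. ∎

## 4. The model

This section uses only $\Psi$, $\gamma$ and $y$.

### The modules

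Let $e(-y)\in\mathscr T(R)$ be the point $\beta\mapsto e(-\langle\beta,y\rangle)$. It is fixed by $\gamma$, so
$$\theta=\gamma\circ\operatorname{Int}(e(-y))$$
is an automorphism of $\mathscr G_R$ of finite order. For $r\in\mathbb Q$ put
$$\mathscr V_r=\{Z\in\mathfrak L\otimes R:\ e(r)\theta Z=Z\}.$$
For irrational $r$ put $\mathscr V_r=0$. In that case $\mathbf V_{x,r}=0$ as well, so we assume from now on that $r$ is rational.

The ring $R$ is a Bézout domain, so finitely generated torsion-free $R$-modules are free. Applying this to $(\mathfrak L\otimes R)/\mathscr V_r$ shows that $\mathscr V_r$ is a direct summand, and hence finite free. In particular $\mathscr V_r\otimes_hk$ is a subspace of $\mathfrak L\otimes k$.

We have $\mathscr V_r=\bigoplus_a\mathscr V_{r,a}$, where $\mathscr V_{r,a}$ is the fixed module of $e(r-a(y))\gamma$ in $\mathfrak L_a\otimes R$. For $a\ne0$ define
$$\Sigma_a=\begin{cases}\frac1{n_a}\mathbb Z&\text{if $a$ is not divisible},\\[2pt] \frac1{n_a}(\frac12+\mathbb Z)&\text{if $a$ is divisible}.\end{cases}$$
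Let $\alpha\in\Phi_a$. By (F2), $\gamma^{n_a}X_\alpha$ is $X_\alpha$ in the first case and $-X_\alpha$ in the second. Therefore
$$\mathscr V_{r,a}=\begin{cases}R\cdot\sum_{j=0}^{n_a-1}(e(r)\theta)^jX_\alpha&\text{if }r-a(y)\in\Sigma_a,\\[2pt] 0&\text{otherwise}.\end{cases} \tag{4}$$

### The group

Let $H$ be the identity component of $(\mathscr G_{\overline{\mathbb Q}})^\theta$. Since $\theta$ has finite order and the characteristic is $0$, the group $H$ is reductive, with Lie algebra $\mathscr V_0\otimes\overline{\mathbb Q}$.

The torus with cocharacter lattice $Y^\Gamma$ lies in $H$. It is maximal, since its zero weight space in $\operatorname{Lie}H$ is $Y^\Gamma\otimes\overline{\mathbb Q}$. The roots of $H$ are the $a\neq0$ with $\mathscr V_{0,a}\ne0$. For each positive root $a$ of $H$, choose $\alpha\in\Phi_a$ and put
$$E_{\pm a}=\sum_{j=0}^{n_a-1}\theta^jX_{\pm\alpha}.$$
The map $D_2$ is a scalar on each $\mathfrak L_a\otimes\overline{\mathbb Q}$, so it commutes with $\theta$. A difference of two elements of $\Phi_a$ restricts to zero, so it is not a root. Hence, by (3) and (F1),
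$$[D_2E_a,D_2E_{-a}]=2^{m(\alpha)+m(-\alpha)}\sum_{\beta\in\Phi_a}\beta^\vee=a^\vee. \tag{5}$$
As $\langle a,a^\vee\rangle=2$, the coroot of $a$ in $H$ is $a^\vee$.

Let $\mathscr H$ be the pinned Chevalley group over $R$ with the root datum of $H$. Identify $\mathscr H_{\overline{\mathbb Q}}$ with $H$ so that the pinning consists of the vectors $D_2E_a$ with $a$ simple. By (5), the root groups of $\mathscr H$ for $\pm a$, with $a$ simple, are $z\mapsto\exp(zD_2E_{\pm a})$.

### The action

For $g\in H$ put $\rho(g)=D_2^{-1}\operatorname{Ad}(g)D_2$. This commutes with $\theta$. By (E2) and Lemma 1,
$$\rho\big(\exp(zD_2E_{\pm a})\big)=Q_{\pm a}(zE_{\pm a},2). \tag{6}$$

**Lemma 2.** *The representation $\rho$ extends to a representation of $\mathscr H$ on $\mathfrak L\otimes R$ that preserves each $\mathscr V_r$.*

*Proof.* The matrix entries of $\rho$ are defined over $R$ on the maximal torus. By (6), the same holds on the root groups of the simple roots and their negatives. Every root group is conjugate to one of these by a product of their $R$-points. So the entries are defined over $R$ on the big cell $\Omega$.

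Both $\mathscr H$ and $\Omega$ come from $\mathbb Z$. The fibres of $\mathscr H$ are reduced, and $\Omega$ is dense in each of them. Thus an element of $\mathbb Z[\mathscr H]$ that is divisible by a prime in $\mathbb Z[\Omega]$ is divisible by it in $\mathbb Z[\mathscr H]$. This gives
$$\mathbb Z[\mathscr H]=\mathbb Q[\mathscr H]\cap\mathbb Z[\Omega],$$
and the equality survives the flat base change to $R$. So the entries of $\rho$ lie in $R[\mathscr H]$.

Multiplicativity and the stability of the direct summand $\mathscr V_r$ hold over $\overline{\mathbb Q}$. They hold over $R$ by flatness of $\mathscr H$. ∎

## 5. Proof of Theorem B

Let $G$ have type $\gamma$ with respect to $h$. Congruences in $\overline K$ are taken modulo the maximal ideal of its valuation ring, and $R$ acts on $k$-vector spaces through $h$.

### Step 1. The parameters

In each $I$-orbit of flipped components choose one component $C$, together with $\lambda_C$ and orderings of its multipliable pairs $\{\alpha,\alpha'\}$. Transport these choices to the rest of the orbit by a fixed set of representatives of $I/\operatorname{Stab}(C)$. Put $d_C=1/\lambda_C$.

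Let $\lambda_C'=1-\lambda_C$ be the conjugate of $\lambda_C$ over $L_C^+$. Then $\lambda'_C/\lambda_C\equiv1$. This is clear for $p\ne2$. For $p=2$, the unit $\lambda'_C/\lambda_C$ has norm $1$, so its residue has square $1$ and therefore equals $1$.

Now $d_C=1+\lambda_C'/\lambda_C$, and $\sigma\lambda_C\in\{\lambda_{\sigma C},\lambda'_{\sigma C}\}$ for every $\sigma\in I$. Hence $d_C$ is integral, and
$$d_C\equiv2,\qquad\sigma(d_C)/d_{\sigma C}\equiv1. \tag{7}$$

### Step 2. Leading terms

Choose a homomorphism $s\mapsto\varpi^s$ from $\mathbb Q$ to $\overline K^\times$ with $v(\varpi^s)=s$. Let $t\in\mathscr T(\overline K)$ be the point $\beta\mapsto\varpi^{\langle\beta,y\rangle}$, and put
$$J=D_d^{-1}\operatorname{Ad}(t).$$
If $\alpha\in\Phi_a$ lies in a flipped component $C$, then (1) and (F1) give
$$\nu_a+a(x-x_0)=\nu_a+a(y)+\tfrac12\langle\alpha,\omega\rangle v(\lambda_C)=a(y)+m(\alpha)v(\lambda_C).$$
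On the other components the left side is $a(y)$. In both cases it is the valuation of the scalar by which $J$ multiplies $X_\alpha$. So (BT2) becomes
$$\mathfrak g_{x,r}=\{Z\in\mathfrak g:\ v(JZ)\ge r\}.$$

For $Z\in\mathfrak L\otimes\overline K$ with $v(JZ)\ge r$, let $\operatorname{lt}_r(Z)\in\mathfrak L\otimes k$ be the reduction of $\varpi^{-r}JZ$. Then $\operatorname{lt}_r$ induces a $k$-linear injection
$$\mathbf V_{x,r}\hookrightarrow\mathfrak L\otimes k$$
that preserves $S$-weights.

On $\mathfrak L_a\otimes\overline K$ we have $\varpi^{-r}J=\varpi^{-(r-a(y))}D_d^{-1}$. So for $Z$ of weight $a$, the second congruence in (7) gives
$$\operatorname{lt}_r(\sigma Z)=\chi_{r-a(y)}(\sigma)\,\sigma\operatorname{lt}_r(Z)\qquad(\sigma\in I). \tag{8}$$
On the right, $\sigma$ acts $k$-linearly through its action on $\mathfrak L$.

### Step 3. The image is $\mathscr V_r\otimes k$

We compare the two spaces weight by weight.

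**Nonzero weights.** Fix $\alpha\in\Phi_a$. An element $Z\in\mathfrak g_a$ is determined by its component $zX_\alpha$, which can be any vector in $K^sX_\alpha$ fixed by $\operatorname{Stab}_I(\alpha)$. For $Z\ne0$,
$$v(JZ)-a(y)=v(z)+m(\alpha)v(\lambda_C),$$
where the last term is absent if the component $C$ of $\alpha$ is not flipped. We claim that these values fill out exactly $\Sigma_a$.

- Suppose that $a$ is not divisible. By (F2), $z$ ranges over a field of degree $n_a$ over $K$, whose value group is $\Sigma_a$. If $C$ is flipped, this field is $L_C$, which contains $\lambda_C$. The claim follows.
- Suppose that $a$ is divisible. Then $[L_C^+:K]=n_a$, and by (F2), $z$ ranges over the trace-zero $L_C^+$-line in $L_C$. So $v(z)$ ranges over one of the two cosets of $\frac1{n_a}\mathbb Z$ in $\frac1{2n_a}\mathbb Z$. The number $v(\lambda_C)$ lies in the other coset, since otherwise subtracting a trace-zero element from $\lambda_C$ would increase its valuation. As $m(\alpha)=\pm1$, the claim follows.

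By (4), the weight $a$ therefore occurs in $\mathbf V_{x,r}$ if and only if it occurs in $\mathscr V_r$.

Next, for each $\alpha\in\Phi_a$ there is $\sigma\in\tau P$ with $\sigma X_\alpha=\gamma X_\alpha$. If the component of $\alpha$ is not of type $\mathsf A_{2l}$, apply (G1) to $\alpha$ and (F2) to $\gamma^{-1}\sigma$. If it is of type $\mathsf A_{2l}$, apply (G1) to one of its simple roots. The flip fixes no simple root, so $\gamma^{-1}\sigma$ is trivial on the component and fixes $X_\alpha$.

Now let $Z\in\mathfrak g_a\cap\mathfrak g_{x,r}$, and write $\operatorname{lt}_r(Z)=\sum_\alpha W_\alpha$ with $W_\alpha\in kX_\alpha$. Applying (8) with these elements $\sigma$ gives
$$W_{\gamma\alpha}=e(r-a(y))\,\gamma W_\alpha=e(r)\theta W_\alpha\qquad(\alpha\in\Phi_a).$$
So $\operatorname{lt}_r(Z)$ is a multiple of the reduction of the vector in (4). The two spaces thus agree in weight $a$.

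**Weight zero.** Choose $n$ prime to $p$ and so divisible that $nr\in\mathbb Z[1/p]$, that $\gamma^n$ generates $\Gamma_p$, and that $\tau^n$ acts on $X$ as an element of $P$. Let $I'\supset P$ be the subgroup of index $n$ in $I$. By (G2), the groups $I'$, $P$ and $\langle\gamma^n\rangle$ permute the basis of $Y$ dual to $\mathcal B$, with the same orbits $O$. Put
$$W=\operatorname{span}_k\Big\{\sum_{b\in O}b\ :\ n|O|r\in\mathbb Z\Big\}\subset(Y\otimes k)^P.$$

Let $\Lambda=\{Z\in Y\otimes K^s:v(Z)\ge r\}$, so that $\mathfrak g_0\cap\mathfrak g_{x,r}=\Lambda^I$. An element of $\Lambda^{I'}$ is given by one coordinate for each orbit $O$. This coordinate is an arbitrary element of valuation at least $r$ in a field of degree $n|O|$ over $K$. The other coordinates in $O$ are its $P$-conjugates, and these have the same leading term. Hence $\operatorname{lt}_r(\Lambda^{I'})=W$.

Since $n\in\mathcal O^\times$, we have $\Lambda^I=(\sum_{j=0}^{n-1}\tau^j)\Lambda^{I'}$. So (8) gives
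$$\operatorname{lt}_r(\Lambda^I)=\Big(\sum_{j=0}^{n-1}(e(r)\tau)^j\Big)W. \tag{9}$$

For the model, put $\delta=e(r)\gamma$. The module $(Y\otimes R)^{\delta^n}$ has a basis consisting of one sum $\sum_{j=0}^{|O|-1}\delta^{nj}b$, with $b\in O$, for each $O$ such that $n|O|r\in\mathbb Z$. The root of unity $e(nr)$ has $p$-power order, so it maps to $1$ in $k$. The reductions of these sums therefore span $W$.

The operator $\sum_{j=0}^{n-1}\delta^j$ maps $(Y\otimes R)^{\delta^n}$ into $\mathscr V_{r,0}=(Y\otimes R)^\delta$, and its image contains $n\mathscr V_{r,0}$. Hence
$$\mathscr V_{r,0}\otimes k=\Big(\sum_{j=0}^{n-1}(e(r)\gamma)^j\Big)W. \tag{10}$$
By (2), the right sides of (9) and (10) are equal.

We have shown that $\operatorname{lt}_r:\mathbf V_{x,r}\to\mathscr V_r\otimes k$ is an isomorphism for every $r$.

### Step 4. Equivariance

By Step 3 with $r=0$, together with (BT3) and (5), the groups $\mathbf G_x$ and $\mathscr H_k$ have the same root datum.

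Let $a$ be one of their simple roots, and let $u_a\in\mathscr H(k)$ be the reduction of $\exp(D_2E_a)$. By Step 3 we can choose $Z_a\in\mathfrak g_a\cap\mathfrak g_{x,0}$ with $\operatorname{lt}_0(Z_a)=E_a\otimes1$. Put
$$g_a=\operatorname{Exp}_d(Z_a).$$
This element is $I$-invariant; for multipliable $a$, use (E1) and the choices in Step 1. By (BT1), it lies in $U_a(K)$ and
$$\varphi_a(g_a)=v(Z_a)+\nu_a=-a(x-x_0).$$
By (BT3), it has an image $\bar g_a$ in the root group of $a$ in $\mathbf G_x$.

Since $tg_at^{-1}=\operatorname{Exp}_d(D_dJZ_a)$, Lemma 1 gives
$$J\operatorname{Ad}(g_a)J^{-1}=Q_a(JZ_a,d).$$
The arguments on the right are integral. They reduce to $E_a\otimes1$ and, by (7), to $2$. So by (6) this matrix reduces to $\rho(u_a)$. Thus, for every $r$,
$$\operatorname{lt}_r\circ\,\bar g_a=\rho(u_a)\circ\operatorname{lt}_r\quad\text{on }\mathbf V_{x,r}. \tag{11}$$

By (5), $\rho(\exp(D_2E_a))$ sends $E_{-a}$ to $E_{-a}+a^\vee-E_a$. So $\rho(u_a)$ is nontrivial on $\mathscr V_0\otimes k$, and (11) shows that $\bar g_a\ne1$. The elements $\bar g_a$ therefore define a pinning of $\mathbf G_x$. The isomorphism theorem for pinned groups gives an isomorphism $\phi:\mathscr H_k\to\mathbf G_x$ that is the identity on the root datum and sends $u_a$ to $\bar g_a$.

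We now have two algebraic representations of $\mathscr H_k$ on $\mathscr V_r\otimes k$. One is $\rho$. The other, $\rho'$, is transported from $\mathbf V_{x,r}$ by $\phi$ and $\operatorname{lt}_r$. They agree on the maximal torus and, by (11), on each $u_a$.

Let $H_a\subset\mathscr H_k$ be the Levi subgroup with roots $\pm a$. The conjugates of $u_a$ under the torus are all the nontrivial elements of its root group. So $\rho$ and $\rho'$ agree on a Borel subgroup $B_a$ of $H_a$. The map $g\mapsto\rho'(g)\rho(g)^{-1}$ then descends to a morphism from $H_a/B_a\cong\mathbb P^1$ to an affine variety, and is therefore constant. Hence $\rho=\rho'$ on $H_a$.

The torus and the groups $H_a$ generate $\mathscr H_k$, so $\rho=\rho'$. This proves Theorem B. ∎

## 6. Proof of Theorem A

Take the pair $(\mathscr H,\mathscr V_r)$ of Theorem B and invert $N$. Theorem B applied to $G$ gives the first isomorphism.

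Let $q\nmid N$. For $G_q$, some element of $\tau_qP_q$ acts on $\Psi$ as $\gamma$, and the image of $P_q$ is the Sylow $q$-subgroup of $\Gamma$. That subgroup is trivial if $q\ne p$, and it permutes $\mathcal B$ if $q=p$. So $G_q$ has type $\gamma$ with respect to $h_q$. Theorem B identifies the fibre along $h_q$ with the Moy–Prasad representation of $G_q$ at the point $x_q'$ related to $y$ by (1).

It remains to compare $x_q'$ with $x_q$. For $G_q$, each $L_C$ is a subfield of the Kummer extension $F_q$. So $L_C=L_C^+(\xi)$ for a uniformizer $\xi$ with $\xi^2\in L_C^+$. The elements of trace $1$ are $\frac12+b\xi$ with $b\in L_C^+$, and the two summands have different valuations. We may therefore take $\lambda_C=\frac12$, which gives
$$x_q-x_q'=\tfrac12v(2)\,\omega.$$

This is zero if $q$ is odd. If $q=2$, its value on a simple root is $0$ unless the root is multipliable, in which case it lies in $\frac12\mathbb Z\subset v(L_C^\times)$. The $K_q$-points of the adjoint torus of $G_q$ are the Galois-equivariant maps $\Delta\to(K_q^s)^\times$. So one of them translates the apartment by $x_q-x_q'$. Conjugation by this point is an automorphism of $G_q$ that identifies the Moy–Prasad representations at $x_q'$ and $x_q$. ∎

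## 7. The Vinberg–Levy description

By construction, $D_2$ identifies the generic fibre of $(\mathscr H,\mathscr V_r)$ with a Vinberg representation, for every good group. This is [F, Corollary 4.2.1]. The integral version for tame groups [F, Theorem 4.1.1] also follows quickly.

Suppose that $G$ splits over a tame extension of degree $n$. Let $\gamma$ be the action of $\tau$, and put $R'=R[1/n]$. Let $M$ be a multiple of $n$ such that $My$ is a cocharacter of the adjoint torus. Then $\mu_M$ acts on $\mathscr G_{R'}$ in two commuting ways: by conjugation through $-My$, and through
$$\mu_M\to\mu_n\cong\mathbb Z/n\to\Gamma,\qquad e(1/M)\mapsto\gamma.$$
Consider the product action, under which $e(1/M)$ acts as $\theta$.

**Corollary.** *For $r\in\frac1M\mathbb Z$, the pair $(\mathscr H,\mathscr V_r)_{R'}$ is isomorphic to the identity component $\mathscr H'$ of $\mathscr G_{R'}^{\mu_M}$, acting by the adjoint action on the part of $\mathfrak L\otimes R'$ of degree $-Mr$.*

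*Proof.* The fixed scheme of $\mu_M$ in a reductive group scheme is smooth, its Lie algebra is the part of degree $0$, and its fibres have reductive identity components [CGP, A.8.10, A.8.12]. So $\mathscr H'$ is a reductive group scheme [C, Proposition 3.1.3]. It has generic fibre $H$ and contains the split maximal torus with cocharacter lattice $Y^\Gamma$.

The part of degree $-Mr$ equals $\mathscr V_r\otimes R'$, since both are direct summands with the same generic fibre. Flipped components exist only if $n$ is even, so $D_2$ is an automorphism of $\mathfrak L\otimes R'$.

Hence the vectors $D_2E_a$, with $a$ simple, form a pinning of $\mathscr H'$. The isomorphism theorem for pinned group schemes gives $\mathscr H_{R'}\cong\mathscr H'$, extending the identity of $H$. The map $D_2$ intertwines $\rho$ and $\operatorname{Ad}$ over $\overline{\mathbb Q}$, and hence over $R'$. ∎
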